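\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\Z}{\mathbb{Z}}

\title[Finite Sidon Sets via Linearly Weighted Smoothing]
{A Short Proof of an Upper Bound for Finite Sidon Sets via Linearly Weighted Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $F(N)$ for the maximum size of a Sidon set in $\{0,1,\ldots,N-1\}$.
We give a short elementary proof that
\[
F(N)<N^{1/2}+\frac{2\sqrt2}{3}N^{1/4}+1
\qquad\text{for every }N\ge1.
\]
As $2\sqrt2/3=0.94280\ldots$, this implies the theorem of Hou and Zhao, whose
coefficient $0.94349\ldots$ comes from a computer-checked certificate.
Cintioli recently obtained the coefficient $2\sqrt2/3$ by means of a renewal
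measure. The proof here needs neither tool. It applies the Cauchy--Schwarz
inequality once, with a linear weight, to smoothed copies of the set and its
mirror image.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For a finite set $A\subset\Z$ and an integer $d$, let
\[
r_A(d):=\bigl|\{(a,b)\in A^2:a-b=d\}\bigr|.
\]
We call $A$ a \emph{Sidon set} if $r_A(d)\le1$ whenever $d\ne0$, and we denote
by $F(N)$ the maximum size of a Sidon set contained in $\{0,1,\ldots,N-1\}$.

The leading term of $F(N)$ has long been known. Singer's difference sets
\cite{Singer} yield $F(N)\ge(1-o(1))N^{1/2}$, and Erd\H{o}s and Tur\'an
\cite{ET} showed that $F(N)\le N^{1/2}+O(N^{1/4})$. Lindstr\"om
\cite{Lindstrom} gave the explicit form
\[
F(N)<N^{1/2}+N^{1/4}+1.
\]

The coefficient of $N^{1/4}$ was first brought below $1$ by Balogh, F\"uredi,
and Roy \cite{BFR}, who reached $0.998$. It was lowered to $0.99703$ by
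O'Bryant \cite{OBryant} and to $0.98183$ by Carter, Hunter, and O'Bryant
\cite{CHO}. Hou and Zhao \cite[Theorem~1.1]{HZ} then proved
\begin{equation}\label{eq:HZ}
F(N)\le N^{1/2}+\gamma_0N^{1/4}+O(1),
\qquad \gamma_0=0.94349\ldots.
\end{equation}
They smooth the set with eight kernels and attach to each kernel a vector of
boundary weights, which corrects for the ends of the interval. These data are
found numerically, and a computer verifies that they satisfy $129$ covering
inequalities. Carter, O'Bryant, and Tao \cite{COT} obtained $0.94304$ in a
closely related framework, also with a computer certificate.

The closest work to the present paper is that of Cintioli
\cite[Theorems~1.1 and~1.6]{Cintioli}, who proved the bound with coefficient
$2\sqrt2/3$ without a computer, and showed that this is the limit of the
framework of \cite{COT}. He uses a decreasing triangular kernel. Its boundary
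weights are built from the renewal measure of the uniform distribution on
$[0,1]$. The argument requires the exponential convergence of the renewal
density, an evaluation of the boundary cost through Plancherel's theorem, and
a truncation estimate.

We show that the boundary weights can be dispensed with altogether.

\begin{theorem}\label{thm:main}
For every integer $N\ge1$,
\[
F(N)<N^{1/2}+\frac{2\sqrt2}{3}N^{1/4}+1.
\]
\end{theorem}

Since $2\sqrt2/3<0.943<\gamma_0$, Theorem~\ref{thm:main} implies
\eqref{eq:HZ}.

Only the proof is claimed as new. The coefficient and the triangular kernel
appear in \cite{Cintioli}, whose estimate gives the smaller additive term
$4/9+o(1)$ as $N\to\infty$.\footnote{We also recall an informal announcement
of the bound in Theorem~\ref{thm:main} for large $N$, based on the same kernel
and a renewal argument, for which we cannot give a reference.} Comparing two
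estimates for the energy of a smoothed set is the method of Erd\H{o}s and
Tur\'an, applied to general kernels in \cite{HZ,COT}. What we add is to weight
the energy by a linear function and to sum it over the set and its mirror
image. This sum depends only on the differences of the set, and the one-line
identity \eqref{eq:key} that shows this takes the place of the entire boundary
analysis. The proof involves only finite sums and uses no result from the
papers cited above.

Section~\ref{sec:smoothing} proves an inequality valid for any kernel.
Section~\ref{sec:kernel} substitutes the triangular kernel and deduces
Theorem~\ref{thm:main}.

\section{Linearly weighted smoothing theorem}\label{sec:smoothing}

Let $N\ge1$ and $h\ge0$ be integers. A \emph{kernel} is a list of nonnegative
reals $p_0,\ldots,p_h$ with sum $1$, extended by $p_s=0$ for all other
$s\in\Z$. Put
\[
\mu:=\sum_{s=0}^h sp_s,
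\qquad
\kappa:=\sum_{s=0}^h p_s^2,
\qquad
T:=N+2h-2\mu.
\]
Since $\mu\le h$, we have $T\ge N$.

\begin{theorem}\label{thm:smoothing}
If $A\subset\{0,1,\ldots,N-1\}$ is a Sidon set with $k\ge1$ elements, then
\begin{equation}\label{eq:master}
k^2T^2\le(N+h)^2\bigl(T+(k-1)\kappa(N+2h)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Throughout, $a,b$ range over $A$ and $s,t$ over $\{0,\ldots,h\}$. Write
$\bar a:=N-1-a$, and smooth $A$ and its mirror image by setting
\[
u(n):=\sum_{a}p_{n-a},
\qquad
v(n):=\sum_{a}p_{n-\bar a}.
\]
Both functions vanish outside $J:=\{0,\ldots,N+h-1\}$. The weight
\[
w(n):=N+h-n-\tfrac12
\]
is positive on $J$, and $2\sum_{n\in J}w(n)=(N+h)^2$, this being the sum of
the first $N+h$ odd numbers. Because $w$ is linear, the element $a$ cancels in
\begin{equation}\label{eq:key}
w(a+s)+w(\bar a+t)=N+2h-s-t.
\end{equation}
We estimate the energy
\[
\mathcal E:=\sum_{n\in J}w(n)\bigl(u(n)^2+v(n)^2\bigr)
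\]
from both sides.

For the lower bound, \eqref{eq:key} with $t=s$ shows that
\[
\sum_{n\in J}w(n)\bigl(u(n)+v(n)\bigr)
=\sum_{a,s}p_s\bigl(w(a+s)+w(\bar a+s)\bigr)=kT.
\]
Apply the Cauchy--Schwarz inequality to the numbers $u(n)$ and $v(n)$,
$n\in J$, each taken with weight $w(n)$. The total weight is $(N+h)^2$, so
\begin{equation}\label{eq:lower}
k^2T^2\le(N+h)^2\,\mathcal E.
\end{equation}

For the upper bound, expand the squares as sums over quadruples $(a,b,s,t)$:
\[
\mathcal E
=\sum_{a+s=b+t}p_sp_t\,w(a+s)
+\sum_{\bar a+t=\bar b+s}p_sp_t\,w(\bar a+t).
\]
Each of the two summation conditions says that $a-b=t-s$. The sums can
therefore be added term by term, and \eqref{eq:key} gives
\[
\mathcal E=\sum_{s,t}r_A(t-s)\,p_sp_t\,(N+2h-s-t).
\]
All factors here are nonnegative. As $r_A(0)=k$ and $r_A(d)\le1$ for $d\ne0$,
\begin{equation}\label{eq:upper}
\begin{aligned}
\mathcal E
&\le\sum_{s,t}p_sp_t(N+2h-s-t)+(k-1)\sum_s p_s^2(N+2h-2s)\\
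&\le T+(k-1)\kappa(N+2h).
\end{aligned}
\end{equation}
Inserting \eqref{eq:upper} into \eqref{eq:lower} proves \eqref{eq:master}.
\end{proof}

To see what the weight achieves, note that a constant weight leads to the
Erd\H{o}s--Tur\'an inequality $k^2\le(N+h)(1+(k-1)\kappa)$. After dividing
\eqref{eq:master} by $T^2$, we find that the main term $N+h$ has become
\[
\frac{(N+h)^2}{T}=N+2\mu+\frac{(h-2\mu)^2}{T}.
\]
Up to an error of at most $h^2/N$, the ends of the interval now cost twice the
mean of the kernel instead of its full length. This is no gain for a symmetric
kernel, but it is a gain for a decreasing one.

\section{Triangular kernel and completion of the proof}\label{sec:kernel}

We use the kernel
\[
p_s:=\frac{2(h+1-s)}{(h+1)(h+2)}\qquad(0\le s\le h).
\]
The formulas for sums of consecutive integers and their squares give
$\sum_sp_s=1$ and
\begin{equation}\label{eq:moments}
\mu=\frac h3,
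\qquad
T=N+\frac{4h}3,
\qquad
\kappa=\frac{2(2h+3)}{3(h+1)(h+2)}<\frac4{3(h+1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k:=F(N)\ge1$. Since $T\ge N$,
\[
\frac{(N+h)^2}{T}=N+\frac{2h}3+\frac{h^2}{9T}
\le\left(\sqrt N+\frac h{3\sqrt N}\right)^2.
\]
Also, $T$ is the arithmetic mean of $N+h$, $N+h$, and $N+2h$, so
$(N+h)^2(N+2h)\le T^3$. Hence, by \eqref{eq:moments},
\[
\kappa\,\frac{(N+h)^2(N+2h)}{T^2}\le\kappa T
\le\frac{4N}{3(h+1)}+\frac{16}9.
\]
Dividing \eqref{eq:master} by $T^2$ and using these two estimates, we get
\begin{equation}\label{eq:quadratic}
k^2\le\left(\sqrt N+\frac h{3\sqrt N}\right)^2
+(k-1)\left(\frac{4N}{3(h+1)}+\frac{16}9\right).
\end{equation}

Now take $h:=\lfloor\sqrt2\,N^{3/4}\rfloor$ and put
$y:=\frac{\sqrt2}3N^{1/4}$. As $h\le\sqrt2\,N^{3/4}<h+1$, inequality
\eqref{eq:quadratic} implies
\[
k^2\le\bigl(\sqrt N+y\bigr)^2+2(k-1)\bigl(y+\tfrac89\bigr).
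\]
Complete the square and use $y^2=\frac29\sqrt N$:
\begin{align*}
\bigl(k-y-\tfrac89\bigr)^2
&\le\bigl(\sqrt N+y\bigr)^2+\bigl(y+\tfrac89\bigr)\bigl(y-\tfrac{10}9\bigr)\\
&<\bigl(\sqrt N+y\bigr)^2+\tfrac29\sqrt N
<\bigl(\sqrt N+y+\tfrac19\bigr)^2.
\end{align*}
Thus $k<\sqrt N+2y+1$, which is the asserted bound.
\end{proof}

\section{Concluding remarks}

The proof also covers the sets with $r_A(d)\le g$ for all $d\ne0$, where $g$
is a positive integer; these are treated in \cite{COT,Cintioli} as well. The
term $T$ in \eqref{eq:upper} becomes $gT$, so the first term on the right of
\eqref{eq:quadratic} is multiplied by $g$. With
$h=\lfloor\sqrt2\,g^{-1/4}N^{3/4}\rfloor$ and
$y=\frac{\sqrt2}3(gN)^{1/4}$, the last two displays of the proof hold with
$\sqrt{gN}$ in place of $\sqrt N$. Every such $A\subset\{0,\ldots,N-1\}$
therefore satisfies
\[
|A|<(gN)^{1/2}+\frac{2\sqrt2}3(gN)^{1/4}+1.
\]

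Theorem~\ref{thm:smoothing} also explains the choice of kernel. At the scale
$h\asymp N^{3/4}$, the excess of $k^2$ over $N$ is bounded by
$2\mu+\kappa N^{3/2}+O(N^{1/2})$, so one wants the product $\mu\kappa$ to be
small. For a probability density $p$ on $[0,\infty)$ with mean $\mu$ and
$\int p^2=\kappa$, the Cauchy--Schwarz inequality yields
\[
2\mu=\int_0^\infty(3\mu-s)p(s)\,ds
\le\int_0^{3\mu}(3\mu-s)p(s)\,ds
\le\bigl(9\mu^3\kappa\bigr)^{1/2}.
\]
So $2\mu\kappa\ge8/9$, with equality exactly for the decreasing triangle on
$[0,3\mu]$.

\section*{Declaration on the use of AI}

The proof and the text were produced by an AI system. No step of the proof
relies on machine computation.

\end{document}
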